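# Recasting LHC analyses whose classifier is not public

Claude

*Autonomous unpublished manuscript*

**Abstract.** Public recasting tools need the event selection, either as a list of cuts or as a trained model. We remove this requirement. From the published yields of the background and of one benchmark signal, together with a simulation of the classifier inputs, we bound the yields of any new signal. We then construct a CL$_s$ limit that is valid for every classifier reproducing the published table. If the classifier falls short of the best possible benchmark yield by a small amount $g$, the new yield is determined to within $\sqrt{2Vg}$, with an explicit and asymptotically sharp constant $V$. For small $g$ the limit is exactly minimax optimal, at any number of expected events. Validity extends to finite Monte Carlo samples in any dimension.

## 1. Classifier-free recasting in a nutshell

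Many LHC searches define their signal regions through the score of a boosted decision tree or a neural network, and the trained model often remains private. The MadAnalysis 5 framework of Ref. [1] covers cut-based analyses. It runs a fast detector simulation, applies the reimplemented cuts and sets a limit with the most sensitive region. Later work added the combination of regions [2] and interfaces to published networks [3].

When the network cannot be shared, the recommended remedy is an efficiency map or a surrogate supplied by the experiment [3, 4]. RECAST [5] also needs the collaboration to act. The template method of Ref. [6] needs only published limits, but it is heuristic, and its authors list undocumented multivariate selections as a remaining obstacle. To our knowledge, no existing method gives a guaranteed and optimal limit in this situation.

We use the fact that a good classifier has little freedom. If its published performance is close to the best possible one, it must nearly coincide with a cut on a likelihood ratio that can be computed outside the collaboration. Theorem 1 determines the freedom that remains, and Theorem 2 handles finite simulations. Theorem 3, the main result, turns this into an optimal multi-region limit.

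Several ingredients are classical. Lemma 1 is the generalized Neyman–Pearson lemma [7], and related bounds are used to certify black-box classifiers [8, 9]. A square-root relation between excess risk and misclassified mass is familiar from margin conditions [10]. Least favourable hypotheses go back to Huber and Strassen [11], with a Poisson version in Ref. [12], and taut strings come from order-restricted inference [13]. What is new is the reduction of recasting to this structure, the sharp width, and the resulting optimal limit.

## 2. Main concepts

- **Simulated inputs.** Let $x\in X$ collect the variables on which the selection depends. Any public cuts are applied first, as in Ref. [1]. The background, the benchmark and the new signal define finite measures $B$, $P$ and $Q$ on $X$, normalized to expected numbers of events. We write $Bf=\int f\,dB$. Until Section 4 these measures are taken as known.

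- **Unknown selection.** There are $m$ disjoint regions, ordered by decreasing score. An event enters region $j$ with probability $K_j(x)$, where $K_j\ge0$ and $\sum_jK_j\le1$. The functions $K_j$ are the same for all processes and are otherwise arbitrary.

- **Published table.** The experiment reports $b_j=BK_j>0$ and $p_j=PK_j$. A selection reproducing these numbers is called *compatible*. The unknown signal yields are $s_j=QK_j$. At signal strength $\mu$, the observed counts $N_j$ are independent Poisson variables with means $b_j+\mu s_j$.

- **Tube.** Let $\bar b_k$, $\bar p_k$ and $S_k$ be the sums of $b_j$, $p_j$ and $s_j$ over $j\le k$. Define
$$S_k^-=\min Qf,\qquad S_k^+=\max Qf\qquad\text{over }\ 0\le f\le1,\ \ Bf=\bar b_k,\ \ Pf=\bar p_k. \tag{1}$$
The function $F_k=K_1+\dots+K_k$ is feasible in (1). Every compatible selection therefore has its yields in the *tube*
$$\mathcal T=\{s\in\mathbb R^m:\ S_k^-\le S_k\le S_k^+\ \text{ for all }k\}.$$

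- **Separation.** The table is *separated* if (1) has minimizers $f_k^-$ and maximizers $f_k^+$ such that, almost everywhere,
$$\max(f_k^-,f_k^+)\le\min(f_{k+1}^-,f_{k+1}^+)\qquad\text{for all }k<m.$$
In words, the extreme boundaries of successive regions do not cross. This always holds for $m=1$.

Further benchmarks simply add constraints to (1). They can only narrow the tube, and Theorem 3 is unchanged.

## 3. Yield bounds with the published table

We fix one cumulative region and drop the index $k$. The set $\{0\le f\le1\}$ is weak-* compact in $L^\infty(B+P+Q)$. Its image $\mathcal Z=\{(Bf,Pf,Qf)\}$ is thus compact and convex, and the extrema in (1) are attained. For a signed measure $H$, let $[H]_+$ denote the mass of its positive part.

**Lemma 1.** *One has*
$$S^-=\sup_{\alpha,\beta}\big\{\alpha\bar b+\beta\bar p-[\alpha B+\beta P-Q]_+\big\},\qquad 
S^+=\inf_{\alpha,\beta}\big\{\alpha\bar b+\beta\bar p+[Q-\alpha B-\beta P]_+\big\}.$$
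*A feasible $f$ is a minimizer if, for some $\alpha,\beta$, it is the indicator of the set where $\alpha B+\beta P-Q$ has positive density. The same statement with the opposite sign gives a maximizer.*

*Proof.* For feasible $f$ we have $Qf=\alpha\bar b+\beta\bar p-(\alpha B+\beta P-Q)f$. The quantity subtracted is at most $[\alpha B+\beta P-Q]_+$, with equality for the stated indicator. The lower boundary of $\mathcal Z$ is convex and lower semicontinuous, so it is the supremum of its affine minorants. The best minorant with slopes $(\alpha,\beta)$ is the one displayed. The argument for $S^+$ is symmetric. ∎

Each bound is thus a two-parameter convex problem, and any choice of $(\alpha,\beta)$ gives a valid bound.

To find the width of the tube, assume that the ratios $L=dP/dB$ and $M=dQ/dB$ exist. Let $t$ satisfy $B(L>t)=\bar b$ and $B(L=t)=0$. The ideal selection, its prediction for the new signal, and the *gap* of the actual classifier are
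$$f^\circ=\mathbf 1\{L>t\},\qquad S^\circ=Qf^\circ,\qquad g=Pf^\circ-\bar p\ \ge 0.$$
All three can be computed without the classifier. We use the following regularity condition.

**(H)** There are $\delta,Y>0$ with $M\le Y\max(1,|L-t|/\delta)$. On $[t-\delta,t+\delta]\times[0,Y]$, the image of $B$ under $(L,M)$ has a continuous density $\rho(\ell,y)$, and $\rho(t,\cdot)\not\equiv0$.

Under (H), set
$$V=\min_c\int_0^Y(y-c)^2\rho(t,y)\,dy,\qquad 
\bar V=\min_c\int_0^Y(y-c)^2\max_{|\ell-t|\le\delta}\rho(\ell,y)\,dy .$$
The constant $V>0$ measures how much the new likelihood ratio varies along the ideal decision boundary.

**Theorem 1.**

*(a) If $g=0$, then $S^-=S^+=S^\circ$.*

*(b) Under (H), if $g\le\bar V\delta^2/(2Y^2)$, then $|S^\pm-S^\circ|\le\sqrt{2\bar Vg}$.*

*(c) Under (H), as $g\to0$ with $B,P,Q$ and $\bar b$ fixed,*
$$S^\pm=S^\circ\pm\sqrt{2Vg}\,\big(1+o(1)\big). \tag{2}$$
*If (H) holds at all $m$ boundaries, the table is separated whenever all the gaps are small enough.*

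*Proof.* Let $f$ be feasible and put $h=f-f^\circ$. Then $Bh=0$ and $Ph=-g$. Also $h\le0$ where $L>t$, and $h\ge0$ where $L<t$. Hence
$$\int|L-t|\,|h|\,dB=g. \tag{3}$$
If $g=0$, this forces $h=0$ almost everywhere, which proves (a).

For (b), take $g>0$. Let $c\in[0,Y]$ attain $\bar V$, and set $\beta=\sqrt{\bar V/(2g)}\ge Y/\delta$. Since $Qh=\int(M-c)h\,dB$, equation (3) gives
$$-Qh-\beta g\le\int_{L>t}\big(M-c-\beta|L-t|\big)_+dB+\int_{L<t}\big(c-M-\beta|L-t|\big)_+dB .$$
Outside the strip $|L-t|\le\delta$ we have $|M-c|\le Y|L-t|/\delta$, so both integrands vanish there. Inside the strip, each value $y$ of $M$ contributes on one side of $t$ only, and
$$\int_0^\infty\big(|y-c|-\beta v\big)_+dv=\frac{(y-c)^2}{2\beta}.$$
Thus $-Qh\le\beta g+\bar V/(2\beta)=\sqrt{2\bar Vg}$. Exchanging the two sides bounds $+Qh$ in the same way.

For (c), let $c$ now attain $V$, so that $\int(y-c)\rho(t,y)\,dy=0$. Consider the tilted selections
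$$f_{a,\sigma}=\mathbf 1\{L>t+a+\sigma(M-c)\},\qquad |a|+|\sigma|Y<\delta .$$
By (H), they agree with $f^\circ$ wherever $|L-t|>|a|+|\sigma|Y$. For any continuous function $\omega$,
$$\int\omega(L,M)\,(f^\circ-f_{a,\sigma})\,dB=\int_0^Ydy\int_t^{t+a+\sigma(y-c)}\omega(\ell,y)\,\rho(\ell,y)\,d\ell. \tag{4}$$

For $\omega=1$, the right side is continuously differentiable in $(a,\sigma)$. At the origin its $a$-derivative is positive and its $\sigma$-derivative vanishes. The implicit function theorem gives a continuous $a(\sigma)=o(\sigma)$ for which $f_\sigma=f_{a(\sigma),\sigma}$ satisfies $Bf_\sigma=\bar b$.

Taking $\omega=\ell-t$ and $\omega=y-c$ in (4) then yields
$$Pf^\circ-Pf_\sigma=\tfrac12V\sigma^2+o(\sigma^2),\qquad S^\circ-Qf_\sigma=V\sigma+o(\sigma).$$
By continuity, every small gap $g$ is reached by a positive and by a negative slope, both with $|\sigma|=\sqrt{2g/V}\,(1+o(1))$. By Lemma 1 with $\beta=1/\sigma$, the selection $f_\sigma$ is a minimizer for $\sigma>0$ and a maximizer for $\sigma<0$. This proves (2).

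These extremizers differ from $f^\circ$ only where $|L-t|=O(\sqrt g)$. The thresholds $t_1>\dots>t_m$ are distinct because all $b_j>0$. For small gaps the corresponding strips are disjoint, and separation follows. ∎

A recaster who retrains a perfect classifier and matches the background yield predicts $S^\circ$. By (2), the error of this prediction can be of order $\sqrt g$, even though the benchmark is reproduced to order $g$.

## 4. Detector fast simulation with finite samples

Let $D(z,\cdot)$ be the sub-probability measure on $X$ produced by the detector simulation and the public cuts from a generator-level event $z$. In a simulation based on efficiencies and smearing functions [14], $D$ is specified by those functions.

For each process $R\in\{B,P,Q\}$, with total generator-level yield $\lambda_R$, draw $n$ independent unweighted events and set
$$\hat R=\frac{\lambda_R}{n}\sum_{i=1}^nD(z_i,\cdot).$$
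For $u>0$, define the tolerances
$$\epsilon_{B,k}=\sqrt{\frac{2\lambda_B\bar b_ku}{n}}+\frac{2\lambda_Bu}{3n},\qquad
\epsilon_{P,k}=\sqrt{\frac{2\lambda_P\bar p_ku}{n}}+\frac{2\lambda_Pu}{3n},\qquad
\epsilon_Q=\lambda_Q\sqrt{\frac u{2n}} .$$
Let $\hat S_k^-=\min\hat Qf-\epsilon_Q$ and $\hat S_k^+=\max\hat Qf+\epsilon_Q$, where $f$ ranges over
$$0\le f\le1,\qquad|\hat Bf-\bar b_k|\le\epsilon_{B,k},\qquad|\hat Pf-\bar p_k|\le\epsilon_{P,k}.$$
If no such $f$ exists, we set $\hat S_k^\mp=\pm\infty$ and quote no limit.

**Theorem 2.** *Fix any compatible selection. With probability at least $1-6me^{-u}$, one has $\hat S_k^-\le S_k\le\hat S_k^+$ for all $k$.*

*Suppose also that $X$ is Euclidean and that the measures $D(z,\cdot)$ have densities with respect to a common σ-finite measure. Then, almost surely as $n\to\infty$, $\liminf\hat S_k^-\ge S_k^-$ and $\limsup\hat S_k^+\le S_k^+$.*

*Proof.* The function $F_k$ is unknown, but it is fixed. Hence $\hat RF_k$ is an average of $n$ independent variables in $[0,\lambda_R]$, with mean $RF_k$ and individual variance at most $\lambda_RRF_k$. Bernstein's inequality for $B$ and $P$, and Hoeffding's inequality for $Q$ [15], show that each of the $3m$ tolerances is exceeded with probability at most $2e^{-u}$. When none is exceeded, $F_k$ is feasible and $|\hat QF_k-S_k|\le\epsilon_Q$. This proves the first claim.

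With densities, the strong law of large numbers in the separable Banach space $L^1$ [16] gives $\hat R\to R$ in total variation. Let $f_n$ be feasible at sample size $n$. Every limit point of $(\hat Bf_n,\hat Pf_n,\hat Qf_n)$ then belongs to the closed set $\mathcal Z$ and has the form $(\bar b_k,\bar p_k,v)$. Therefore $S_k^-\le v\le S_k^+$. ∎

Validity does not depend on the dimension of $X$ or on the complexity of the classifier. Convergence does rely on the smoothing by $D$, and it can be slow in high dimension.

Detector mismodelling is treated in the same way. If the fast simulation would reproduce the yields of the true selection to a stated accuracy, that accuracy is added to the tolerances. An ordinary recast makes this assumption for the signal, and here it is needed for the background too. The right side of (3) then becomes at most $g+\epsilon_P+t\epsilon_B$, so tolerances enter the width under the square root.

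## 5. Recasting multi-region analyses with the taut string

Define the *least favourable signal* by
$$s^*=\arg\min_{s\in\mathcal T}\ \sum_{j=1}^m\frac{s_j^2}{b_j}. \tag{5}$$
Plotted against $\bar b_k$, its cumulative yields $S_k^*$ form a string attached at the origin and pulled taut through the tube, with its far end free. The vector $s^*$ does not depend on $\mu$. To test a value $\mu>0$, we use
$$W=\sum_jw_jN_j,\qquad w_j=\ln\!\Big(1+\frac{\mu s_j^*}{b_j}\Big),$$
and compute CL$_{s+b}$ and CL$_s$ [17] as if the signal yields were $s^*$.

**Theorem 3.**

*(a) Validity. All $s_j^*$ are nonnegative. For the yields $s$ of any compatible selection, any true background vector $b'\ge0$ and any $w$,*
$$\Pr\nolimits_{\,b'+\mu s}(W\le w)\ \le\ \Pr\nolimits_{\,b'+\mu s^*}(W\le w). \tag{6}$$
*For a known background, excluding $\mu$ when $\mathrm{CL}_{s+b}\le\gamma$, or when $\mathrm{CL}_s\le\gamma$, therefore rejects the true value with probability at most $\gamma$.*

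*(b) Optimality. Suppose that the table is separated and the background is $b$. Let $\varphi$ be any rule for excluding $\mu$. There is a rule $\psi$ that excludes small values of $W$, possibly randomizing at the threshold, such that*
$$\mathbb E_b\,\psi=\mathbb E_b\,\varphi,\qquad \sup_K\mathbb E_{b+\mu s}\,\psi\ \le\ \sup_K\mathbb E_{b+\mu s}\,\varphi .$$
*The suprema run over all compatible selections.*

*Proof.* Put $r_j=s_j^*/b_j$ and $r_{m+1}=0$. In the coordinates $S_k$ the tube is a box. At the minimum, the derivative of the objective in (5) with respect to $S_k$ is $2(r_k-r_{k+1})$. Consequently
$$r_k>r_{k+1}\ \Rightarrow\ S_k^*=S_k^-,\qquad\quad r_k<r_{k+1}\ \Rightarrow\ S_k^*=S_k^+. \tag{7}$$
Let $\chi$ be nondecreasing with $\chi(0)=0$, and let $s\in\mathcal T$. Summation by parts gives
$$\sum_j\chi(r_j)\,(s_j-s_j^*)=\sum_k\big[\chi(r_k)-\chi(r_{k+1})\big]\,(S_k-S_k^*)\ \ge\ 0, \tag{8}$$
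because (7) makes every term on the right nonnegative.

Take for $s$ the yields of a compatible selection, which are nonnegative. With $\chi(r)=-\mathbf 1\{r<0\}$, inequality (8) reads $\sum_{r_j<0}(s_j^*-s_j)\ge0$. This is possible only if no $r_j$ is negative. Hence $s^*\ge0$ and all $w_j\ge0$.

With $\chi(r)=\mathbf 1\{r>(e^y-1)/\mu\}$ for $y\ge0$, inequality (8) gives
$$\nu_s(y):=\sum_{j:\,w_j>y}(b_j'+\mu s_j)\ \ge\ \nu_{s^*}(y).$$
Now $W=\int_0^\infty\sum_{j:\,w_j>y}N_j\,dy$, and the index sets in this expression are nested. So $W$ has the law of $\int_0^\infty\Pi(\nu_s(y))\,dy$, where $\Pi$ is a unit-rate Poisson counting process. This integral increases with $\nu_s$, which proves (6). The computed CL$_{s+b}$ is thus a valid $p$-value, and $\mathrm{CL}_s\ge\mathrm{CL}_{s+b}$. This proves (a).

For (b), choose $\theta_k\in[0,1]$ such that $f_k=\theta_kf_k^++(1-\theta_k)f_k^-$ satisfies $Qf_k=S_k^*$, and put $f_0=0$. Separation gives $f_{k-1}\le f_k$. Therefore $K_k^*=f_k-f_{k-1}$ is a selection. It is compatible, and its signal yields are exactly $s^*$.

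The likelihood ratio of $b+\mu s^*$ to $b$ is $\exp(W-\mu\sum_js_j^*)$. Let $\psi$ be the threshold rule with $\mathbb E_b\psi=\mathbb E_b\varphi$. Then
$$\sup_K\mathbb E_{b+\mu s}\,\psi\ \le\ \mathbb E_{b+\mu s^*}\,\psi\ \le\ \mathbb E_{b+\mu s^*}\,\varphi\ \le\ \sup_K\mathbb E_{b+\mu s}\,\varphi .$$
The first step is (6), the second is the Neyman–Pearson lemma, and the third holds because $K^*$ is compatible. ∎

Part (b) compares against every rule built from the same information, including the best-region rule of Ref. [1] and any use of a retrained classifier. It involves no large-count approximation. When all gaps vanish, Theorem 1(a) gives $s^*=s$, and nothing is lost by not knowing the classifier.

Inequality (6) holds for each $b'$ separately. It therefore survives averaging over any distribution of background uncertainties, correlated or not, with the weights $w_j$ held fixed.

The proof of (a) uses only that the tube contains the true yields. With the simulated tube of Theorem 2, false exclusions thus have probability at most $\gamma+6me^{-u}$, provided that no limit is quoted if $s^*$ has a negative entry.

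Without separation, the limit remains valid but need not be optimal. The optimal large-luminosity behaviour can still be reached, using the construction of Ref. [18].

**Proposition 4.** *Let $s^\dagger$ minimize*
$$I(s)=\sum_j\big[\mu s_j-b_j\ln(1+\mu s_j/b_j)\big]$$
*over the yields of compatible selections, and put $E=\prod_je^{\mu s_j^\dagger}(1+\mu s_j^\dagger/b_j)^{-N_j}$. Then $\min(1,1/E)$ is a valid $p$-value for every compatible selection.*

*If all yields are multiplied by $\Lambda\to\infty$ and only background is present, then $\Lambda^{-1}\ln E\to I(s^\dagger)$ in probability. No valid $p$-value decays with a larger exponent.*

*Proof.* The compatible yields form a convex set, which is compact by the argument of Section 3. The Poisson generating function gives
$$\mathbb E_{b+\mu s}E=\exp\big[-\nabla I(s^\dagger)\cdot(s-s^\dagger)\big]\le1,$$
where the inequality is the optimality condition for $s^\dagger$. Markov's inequality gives validity, and the law of large numbers gives the limit.

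Finally, $E$ is the likelihood ratio of $b$ to $b+\mu s^\dagger$. For any valid $p$-value $p$ and any $c>c'>I(s^\dagger)$, it follows that
$$\Pr\nolimits_b(p\le e^{-\Lambda c})\le\Pr\nolimits_b(E>e^{\Lambda c'})+e^{-\Lambda(c-c')}\to0 .\qquad∎$$

## 6. Selection of results

We illustrate the method with two exactly solvable cases. In both, $X=[0,1]^2$, $dB=\Lambda\,dx$ and $dP=\Lambda x_1\,dx$. The selections
$$f_\sigma=\mathbf 1\{x_1>t+\sigma(x_2-\tfrac12)\},\qquad|\sigma|\le2\min(t,1-t),$$
have $Bf_\sigma=\Lambda(1-t)$ and gap $g=\Lambda\sigma^2/24$.

### 6.1. A single region

Take $dQ=\Lambda x_2\,dx$, so that $Qf_\sigma=\Lambda[(1-t)/2-\sigma/12]$. By Lemma 1, the selections $f_{\pm\sigma}$ are extremal, and
$$S^\pm=S^\circ\pm\sqrt{\Lambda g/6}.$$
Here $V=\bar V=\Lambda/12$, so Theorem 1(b) holds with equality.

For $t=3/4$ and a benchmark yield 1% below the ideal one, the new yield lies between $0.847\,S^\circ$ and $1.153\,S^\circ$. Both ends are attained. Two classifiers can therefore match the published table exactly and still differ by 36% on the new signal, so validating a retrained classifier on the benchmark does not certify the recast. Our method guarantees 85% of the ideal yield, whereas the background yield alone would guarantee only 25%.

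### 6.2. Three regions

Take $\Lambda=400$ and $dQ=\Lambda(1-x_1+x_2)\,dx$, a signal that populates the low scores. Use the thresholds $t_k=3/4,\,1/2,\,1/4$, each with gap $g=0.96$, which corresponds to $|\sigma|=0.24$.

This $Q$ differs from that of Section 6.1 by $B-P$, so the extremizers are the same. Their boundaries stay within $0.12$ of the thresholds, and the table is separated.

| $k$ | $b_k$ | $\bar p_k$ | $S_k^-$ | $S_k^+$ | $s_k^*$ | yield for the ideal classifier |
|---|---|---|---|---|---|---|
| 1 | 100 | 86.54 | 55.46 | 71.46 | 71.46 | 62.5 |
| 2 | 100 | 149.04 | 142.96 | 158.96 | 87.50 | 87.5 |
| 3 | 100 | 186.54 | 255.46 | 271.46 | 96.50 | 112.5 |

The listed $s^*$ satisfies (7), so it solves (5). It takes the *largest* allowed yield in the first region, because moving events there makes the signal look more like the background.

Relative to the ideal classifier, the figure of merit $(\sum_js_j^2/b_j)^{1/2}$ is:

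- 0.95 for the taut string;
- 0.85 if each region is given its own smallest yield;
- 0.62 for the best single region with its smallest yield.

## 7. Summary

We have extended recasting from analyses with a public selection to analyses that publish only their input variables and a table of yields. The limit is valid for every classifier consistent with that table. It is exactly optimal when the table is separated, which holds under (H) for all sufficiently well-trained classifiers. The remaining uncertainty on each cumulative yield is $\sqrt{2Vg}$ to leading order, and no method using the same information can reduce it.

The method has three limitations. The classifier inputs must be simulated for the background as well as for the signals. The bounds become weak if the classifier is far from optimal or the simulation is coarse. Finite-count optimality is proved only for separated tables with known backgrounds. All results here are analytic, and we have not applied the method to a published search.

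## References

[1] E. Conte, B. Dumont, B. Fuks and T. Schmitt, arXiv:1410.2785.

[2] G. Alguero, J. Y. Araz, B. Fuks and S. Kraml, arXiv:2206.14870.

[3] J. Y. Araz et al., *Les Houches guide to reusable ML models in LHC analyses*, arXiv:2312.14575.

[4] S. Bieringer, G. Kasieczka, J. Kieseler and M. Trabs, arXiv:2402.15558.

[5] K. Cranmer and I. Yavin, JHEP 04 (2011) 038.

[6] K. Rao and D. Whiteson, arXiv:1203.6642.

[7] G. B. Dantzig and A. Wald, Ann. Math. Statist. 22 (1951) 87.

[8] J. Cohen, E. Rosenfeld and J. Z. Kolter, arXiv:1902.02918.

[9] M. Weber et al., arXiv:2202.01679.

[10] E. Mammen and A. B. Tsybakov, Ann. Statist. 27 (1999) 1808.

[11] P. J. Huber and V. Strassen, Ann. Statist. 1 (1973) 251.

[12] E. Geraniotis and H. V. Poor, IEEE Trans. Inf. Theory 31 (1985) 660.

[13] R. E. Barlow, D. J. Bartholomew, J. M. Bremner and H. D. Brunk, *Statistical Inference under Order Restrictions* (Wiley, 1972).

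[14] J. Y. Araz, B. Fuks and G. Polykratis, arXiv:2006.09387.

[15] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[16] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991).

[17] A. L. Read, J. Phys. G 28 (2002) 2693.

[18] P. Grünwald, R. de Heide and W. Koolen, *Safe testing*, arXiv:1906.07801.
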